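\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\setlist[enumerate,1]{label=(\roman*),leftmargin=2em}

\def\BI{\mathfrak{BI}}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\D{\mathcal D}
\def\SS{\mathcal S}
\def\dv{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}

\title[Irreducible modules of arbitrary dimension]{Irreducible modules of arbitrary dimension for the Bannai--Ito algebra and the noncommutative Kleinian singularities}
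\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be an algebraically closed field of characteristic $0$. The universal Bannai--Ito algebra $\BI$ has generators $X,Y,Z$, and its relations make
$$
\{X,Y\}-Z,\qquad \{Y,Z\}-X,\qquad \{Z,X\}-Y
$$
central. We classify all irreducible $\BI$-modules, with no restriction on the dimension. This is the case $\widetilde D_4$ of a uniform theorem. For every extended Dynkin quiver $Q$ and every weight of nonzero level, the irreducible modules of the deformed preprojective algebra are parametrized by the simple regular representations of $Q$ together with the irreducible $\F(x)[\partial]$-modules. Block's classification for $\mathfrak{sl}_2$ thereby extends to the noncommutative Kleinian singularities of all types $A$, $D$ and $E$. We also describe all finite-dimensional $\BI$-modules that have a central character.
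\end{abstract}

\maketitle

\section{Introduction}

The following conventions are in force in the whole paper. The field $\F$ is algebraically closed of characteristic $0$. Modules are left modules and may have infinite dimension. We write $\{X,Y\}=XY+YX$, and $\Irr R$ is the set of isomorphism classes of irreducible modules of a ring $R$. We put $\K=\F(x)$ and let $\D=\K[\partial]$ be the ring of linear differential operators with rational coefficients. The irreducible $\D$-modules are the modules $\D/\D p$ for irreducible operators $p$. They have finite dimension over $\K$, and two of them are isomorphic exactly when the operators are similar.

The universal Bannai--Ito algebra $\BI$ is the unital $\F$-algebra on $X,Y,Z$ in which
$$
\kappa=\{X,Y\}-Z,\qquad \lambda=\{Y,Z\}-X,\qquad \mu=\{Z,X\}-Y
$$
are required to be central. It governs the Bannai--Ito polynomials \cite{TVZ}, and it is a form of the additive double affine Hecke algebra of type $(C_1^\vee,C_1)$ \cite{GVZ}. The first open question in \cite[\S11]{survey} asks for a characterization of all its representations. Huang \cite{Huang} classified those that are irreducible and finite-dimensional. The next two examples show what lies outside that classification.

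\begin{exam}\label{exam:inf}
For any $\D$-module $W$ the operators
\begin{gather*}
X=\begin{pmatrix}\frac12&2x(1-x)\partial-2x+1\\ 2(1-x)\partial-1&\frac12\end{pmatrix},\qquad
Y=\begin{pmatrix}-2x\partial-\frac12&-2x\partial-1\\ 2\partial&2x\partial+\frac32\end{pmatrix},\\
Z=\begin{pmatrix}2x\partial+\frac12&2x^2\partial+2x\\ -2x\partial-1&-2x\partial-\frac32\end{pmatrix}
\end{gather*}
make $W\oplus W$ a $\BI$-module with $\kappa=\lambda=\mu=0$. Take $W=\K$ with $\partial$ acting as $\frac{d}{dx}+1$. The two off-diagonal entries of $X$ raise the degree of a nonzero rational function by exactly $2$ and $1$, so $X$ has no eigenvector. By Theorem \ref{thm:BI} below, $W\oplus W$ has a unique irreducible submodule. This submodule is infinite-dimensional and is not a quotient of any of the Verma modules of \cite{Huang}.
\end{exam}

\begin{exam}\label{exam:fin}
Let $N$ be a nonzero $2\times2$ matrix with $N^2=0$. For $(\alpha,\beta)\neq(0,0)$ the matrices
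$$
X=\tfrac12+\alpha N,\qquad Y=\tfrac12+\beta N,\qquad Z=-\tfrac12+(\alpha+\beta)N
$$
define an indecomposable $\BI$-module with $\kappa=1$, $\lambda=\mu=-1$ and $X^2+Y^2+Z^2=\frac34$. Distinct points $(\alpha:\beta)$ of the projective line give nonisomorphic modules, although their composition factors agree.
\end{exam}

The main result of this paper classifies all irreducible modules for a family of algebras that contains the central quotients of $\BI$. The family consists of the deformed preprojective algebras $\Pi^\nu$ of extended Dynkin quivers and their corner algebras $e\Pi^\nu e$, introduced by Crawley-Boevey and Holland \cite{CBH}. Up to Morita equivalence the $\Pi^\nu$ are the symplectic reflection algebras of the finite subgroups of $SL_2$. Among the corner algebras are the noncommutative Kleinian singularities, which by \cite{Losev} are also the central quotients of the subregular finite $W$-algebras of simply laced type. The answer has the same form in every type:
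$$
\Irr\Pi^\nu\ \longleftrightarrow\ \{\hbox{simple regular representations of the quiver}\}\ \sqcup\ \Irr\D .
$$

The model for such a statement is Block's theorem \cite{Block} on the Weyl algebra and $\mathfrak{sl}_2$, the latter being type $A_1$. As there, the irreducible elements of a principal ideal domain are taken as parameters and are not themselves listed. Bavula \cite{Bavula} extended Block's theorem to generalized Weyl algebras, which cover type $A_n$. In type $D$, Hartwig \cite{Hartwig} studied Harish-Chandra modules. The closest recent work is that of Grantcharov, Hartwig and Nguyen \cite{GHN} on the simple weight modules of $\mathfrak{sl}_3$. It passes through a Cartan centralizer that is a Racah algebra, hence a noncommutative Kleinian singularity of type $D_4$. To our knowledge no classification was available for general $D_n$ or for $E_6$, $E_7$, $E_8$. The finite-dimensional irreducible $\Pi^\nu$-modules are known from \cite{CBH}, and our description of the finite-dimensional $\BI$-modules is a short consequence of the methods of that paper.

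The method of Block and Bavula inverts the nonzero polynomials in one element of the algebra. We use no such element. Instead we restrict a $\Pi^\nu$-module to the path algebra and apply Ringel's theory of infinite-dimensional modules over tame hereditary algebras \cite{Ringel}. The passage from $\Pi^\nu$ to differential operators, and the view of the reverse arrows as a connection, are due to Crawley-Boevey \cite{CB99,CB11}. Our admissibility condition on $\nu$ plays the part of the dominance condition in Beilinson--Bernstein localization; see \cite{Boy,Etingof} for geometric treatments of these algebras.

Here is the plan. The results are stated in \S\ref{s:result}. In \S\ref{s:J} we introduce a functor that controls the lifts of a representation of the quiver to $\Pi^\nu$. In \S\ref{s:refl} we change the parameter $\nu$ and treat the finite-dimensional modules. The two families of irreducible modules are studied in \S\ref{s:LS} and \S\ref{s:LW}. The theorems are proved in \S\ref{s:proof} and \S\ref{s:BI}.

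\section{Statement of results}\label{s:result}

Let $Q$ be a quiver without oriented cycles whose underlying graph is an extended Dynkin diagram. Let $I$ be its vertex set, and let $t(a)$ and $h(a)$ be the tail and head of an arrow $a$. The path algebra $A=\F Q$ has idempotents $e_i$ for $i\in I$. An $A$-module $M$ consists of spaces $M_i=e_iM$ and maps $a:M_{t(a)}\to M_{h(a)}$. Let $\delta\in\Z^I$ be the minimal positive imaginary root. For $\nu\in\F^I$ and $\alpha\in\Z^I$ put $\nu\cdot\alpha=\sum_i\nu_i\alpha_i$.

\begin{defn}[\cite{CBH}]
The {\it deformed preprojective algebra} $\Pi^\nu$ is obtained from $A$ by adjoining a reverse arrow $a^*$ for each arrow $a$ of $Q$ and imposing
$$
\sum_a(aa^*-a^*a)=\sum_{i\in I}\nu_ie_i .
$$
\end{defn}

Up to isomorphism $\Pi^\nu$ is unchanged if we reorient $Q$ or multiply $\nu$ by a nonzero scalar. We treat the weights with $\nu\cdot\delta\ne0$, so from now on
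$$
\nu\cdot\delta=1.
$$

We recall some terms from \cite{DR,Ringel}. The {\it defect} of $\alpha\in\Z^I$ is
$$
\df(\alpha)=\sum_i\delta_i\alpha_i-\sum_a\delta_{t(a)}\alpha_{h(a)}.
$$
A finite-dimensional $A$-module is {\it preprojective}, {\it regular} or {\it preinjective} if the dimension vectors of all its indecomposable summands have negative, zero or positive defect, respectively. The regular modules form an abelian category, and $\SS$ denotes the set of isomorphism classes of its simple objects. The Auslander--Reiten translate $\tau$ permutes $\SS$ with finite orbits. The orbits are indexed by the projective line over $\F$, and at most three have more than one element. Each $S\in\SS$ begins a chain
$$
S=S[1]\subset S[2]\subset\cdots,
$$
where $S[n]$ is the indecomposable regular module with regular socle $S$ and regular length $n$. The union is denoted by $S[\infty]$.

The {\it generic module} $G$ is the unique indecomposable infinite-dimensional $A$-module that has finite length over its endomorphism ring. It satisfies $\End_A(G)\cong\K$ and $\dim_\K G_i=\delta_i$. We fix this isomorphism and $\K$-bases of the $G_i$, so that each arrow $a$ acts on $G$ by a matrix $a(x)$ over $\K$.

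\begin{defn}
The weight $\nu$ is {\it admissible} if $\nu\cdot\dv N\neq0$ for every indecomposable preinjective $A$-module $N$.
\end{defn}

\begin{prop}\label{prop:adm}
For every $\nu$ there are an admissible weight $\nu'$ and an equivalence $\Phi$ from the category of $\Pi^{\nu'}$-modules to the category of $\Pi^\nu$-modules. The functor $\Phi$ is a composite of reflection functors.
\end{prop}

For $S\in\SS$ let $m(S)$ be the least integer $n\geq1$ with $\nu\cdot\dv S[n]=0$. If there is no such integer put $m(S)=\infty$.

\begin{prop}\label{prop:LS}
Let $\nu$ be admissible and $S\in\SS$. Up to isomorphism there is a unique $\Pi^\nu$-module $L(S)$ whose underlying $A$-module is $S[m(S)]$. It is irreducible.
\end{prop}

\begin{prop}\label{prop:LW}
\begin{enumerate}
\item There are matrices $b_a,c_a$ over $\K$ of size $\delta_{t(a)}\times\delta_{h(a)}$ such that, for every $\D$-module $W$, the operators
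$$
a=a(x),\qquad a^*=b_a\partial+c_a
$$
make $E(W)=\bigoplus_{i\in I}W^{\delta_i}$ a $\Pi^\nu$-module.
\item Fix any such matrices. If $\nu$ is admissible and $W$ is irreducible, then $E(W)$ has a unique irreducible submodule $L(W)$.
\end{enumerate}
\end{prop}

Our main theorem says that these two constructions give every irreducible module exactly once.

\begin{thm}\label{thm:main}
If $\nu$ is admissible, then the map
$$
\SS\sqcup\Irr\D\to\Irr\Pi^\nu,\qquad S\mapsto L(S),\quad W\mapsto L(W)
$$
is a bijection.
\end{thm}

\begin{thm}\label{thm:corner}
Let $\nu$ be arbitrary, and take $\nu'$ and $\Phi$ from Proposition \ref{prop:adm}. Let $e$ be a nonempty sum of distinct idempotents $e_i$. As $L$ runs through the $\Pi^{\nu'}$-modules $L(S)$ and $L(W)$, the nonzero modules $e\Phi(L)$ form a complete list of pairwise nonisomorphic irreducible $e\Pi^\nu e$-modules. Only finitely many $L$ have $e\Phi(L)=0$, and these $L$ are finite-dimensional.
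\end{thm}

The choice $e=1$ gives $\Pi^\nu$. The choice $e=e_i$ with $\delta_i=1$ gives the noncommutative Kleinian singularities.

We now specialize to the Bannai--Ito algebra. Define
\begin{align*}
T_1&=X+Y+Z-\tfrac12,& T_2&=X-Y-Z-\tfrac12,\\
T_3&=-X+Y-Z-\tfrac12,& T_4&=-X-Y+Z-\tfrac12 .
\end{align*}
For $\nu_1,\dots,\nu_4\in\F$ let $\BI_\nu$ be the quotient of $\BI$ by the relations $T_k^2=4\nu_k^2$. Let $Q$ have vertices $0,1,2,3,4$ and arrows $a_k:0\to k$ for $1\le k\le4$. Then $\delta=(2;1,1,1,1)$. Put
$$
\nu_0=\tfrac12(1-\nu_1-\nu_2-\nu_3-\nu_4),
$$
so that $\nu\cdot\delta=1$.

\begin{prop}\label{prop:BI}
\begin{enumerate}
\item The elements $T_k^2$ are central in $\BI$. Every irreducible $\BI$-module is a $\BI_\nu$-module, and it determines $\nu_1,\dots,\nu_4$ up to signs.
\item There is an isomorphism $\BI_\nu\to e_0\Pi^\nu e_0$ that sends $T_k$ to $4a_k^*a_k-2\nu_k$.
\item Put $s=\nu_1+\nu_2+\nu_3+\nu_4$. Then $\nu$ is admissible if and only if no $\nu_k$ is a positive integer and none of $s,s-2\nu_1,\dots,s-2\nu_4$ is a positive odd integer.
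\end{enumerate}
\end{prop}

Put $\sigma=1-\nu_0-\nu_2$ and
\begin{gather*}
p_1=(1-x)\partial-\sigma,\qquad p_2=x(1-x)\partial-(\nu_4+1)x+\sigma-\nu_3,\\
p_3=x\partial+\sigma,\qquad p_4=-\partial .
\end{gather*}
For this quiver we may take, in Proposition \ref{prop:LW},
\begin{equation}\label{explicit}
\begin{gathered}
a_1=(1\ \ 0),\qquad a_2=(0\ \ 1),\qquad a_3=(1\ \ 1),\qquad a_4=(1\ \ x),\\
a_1^*=\begin{pmatrix}\nu_1\\p_1\end{pmatrix},\quad
a_2^*=\begin{pmatrix}p_2\\ \nu_2\end{pmatrix},\quad
a_3^*=\begin{pmatrix}\nu_3-p_3\\p_3\end{pmatrix},\quad
a_4^*=\begin{pmatrix}\nu_4-xp_4\\p_4\end{pmatrix}.
\end{gathered}
\end{equation}
The coefficients are polynomials, so $W\oplus W$ is a $\BI_\nu$-module for every module $W$ over the Weyl algebra $\F[x][\partial]$. Example \ref{exam:inf} is the case $\nu_1=\dots=\nu_4=0$. For $1\le i<j\le4$ let $S_{ij}$ be the $A$-module with $\F$ at the vertices $0,i,j$, zero at the other vertices, and $a_i=a_j=1$.

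\begin{thm}\label{thm:BI}
For admissible $\nu$, every irreducible $\BI_\nu$-module is isomorphic to exactly one of the following irreducible modules.
\begin{enumerate}
\item The six modules $e_0L(S_{ij})$. If $\{i,j,k,l\}=\{1,2,3,4\}$, then the dimension of $e_0L(S_{ij})$ is $\nu_k+\nu_l-\nu_i-\nu_j$ when this is a positive odd integer, and is infinite otherwise.
\item The modules $W_z\oplus W_z$ for $z\in\F\setminus\{0,1\}$, where $W_z=\F[x,(x-z)^{-1}]/\F[x]$.
\item The unique irreducible submodule of $W\oplus W$, for each $W\in\Irr\D$ other than the modules $\D/\D p_k$ with $\nu_k=0$.
\end{enumerate}
For arbitrary $\nu$ the irreducible $\BI_\nu$-modules are the modules $e_0\Phi(L)$ of Theorem \ref{thm:corner}. The $L$ to be omitted are those for which $\Phi(L)$ is the one-dimensional module at a vertex $k\ne0$ with $\nu_k=0$.
\end{thm}

For any $Q$, the roots $\alpha$ with $\nu\cdot\alpha=0$ form a finite root system. Its base among the positive roots is the vertex set of a Dynkin diagram $\Delta$, possibly empty or disconnected. Let $\Pi^0(\Delta)$ be the preprojective algebra of $\Delta$, which is finite-dimensional.

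\begin{thm}\label{thm:fin}
In the Bannai--Ito case let $\bar e\in\Pi^0(\Delta)$ be the sum of the vertex idempotents, omitting those at the coordinate roots $\varepsilon_k$ with $1\le k\le 4$ and $\nu_k=0$. The category of finite-dimensional $\BI_\nu$-modules is equivalent to that of $\bar e\,\Pi^0(\Delta)\,\bar e$. Unless $\Delta=D_4$ it has at most $12$ indecomposable objects. If $\Delta=D_4$ it is equivalent to a full subcategory of the modules of the tame algebra $\Pi^0(D_4)$.
\end{thm}

Example \ref{exam:fin} has $(\nu_1,\dots,\nu_4)=(0,0,0,1)$ and $\Delta=D_4$.

\section{The functor $J$ and its lifting property}\label{s:J}

Until \S\ref{s:BI} the quiver $Q$ is again arbitrary of extended Dynkin type, and we abbreviate $\Pi=\Pi^\nu$. Put $A^\vee=\Hom_\F(A,\F)$. For any $A$-module $M$ put $\tau^{-1}M=\Ext^1_A(A^\vee,M)$. This functor is right exact, commutes with direct limits, and extends the inverse Auslander--Reiten translate.

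An $A$-module is {\it torsion} if it is a directed union of regular submodules; in \cite{Ringel} such a module is called torsion regular. An $A$-module $M$ is {\it torsion-free} if $\Hom_A(S,M)=0$ for all $S\in\SS$. Applied to a $\Pi$-module, these words refer to the underlying $A$-module. The next two lemmas collect the known facts that we use.

\begin{lem}[\cite{DR}]\label{lem:tubes}
\begin{enumerate}
\item A submodule of a regular module has no preinjective summand, and a quotient of a regular module has no preprojective summand. Regular modules are closed under kernels, cokernels and extensions, and $\tau^{-1}$ is an exact autoequivalence of their category.
\item The regular submodules of $S[n]$ are the $S[k]$ with $0\le k\le n$, and $S[k+1]/S[k]\cong\tau^{-k}S$. A nonsplit extension of $\tau^{-n}S$ by $S[n]$ is isomorphic to $S[n+1]$.
\item If $S$ has $\tau$-period $r$, then $\dv S[n+r]=\dv S[n]+\delta$ for all $n\geq0$.
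\end{enumerate}
\end{lem}

\begin{lem}[{\cite[\S\S3--5]{Ringel}}; see also \cite{RR}]\label{lem:Ringel}
Let $T$ be a torsion $A$-module and let $W,W'$ be $\K$-vector spaces.
\begin{enumerate}
\item An $A$-module that receives a nonzero map from a preinjective module has an indecomposable preinjective direct summand. Torsion modules and torsion-free modules receive no such map.
\item $\Ext^1_A(T,S[\infty])=0$ for all $S\in\SS$.
\item $\Hom_A(T,G\otimes_\K W)=0$ and $\Ext_A^1(T,G\otimes_\K W)=0$.
\item $\Hom_A(G\otimes_\K W,G\otimes_\K W')=\Hom_\K(W,W')$.
\item Every torsion-free $A$-module embeds in some $G\otimes_\K W$ with torsion cokernel.
\end{enumerate}
\end{lem}

A {\it lift} of an $A$-module $M$ is a $\Pi$-module structure that extends the action of $A$. For a family $f$ of $\F$-linear maps $f_a:M_{h(a)}\to M_{t(a)}$ put
$$
\Theta_M(f)=\sum_a(af_a-f_aa)\in\bigoplus_{i\in I}\End_\F(M_i).
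$$
The lifts of $M$ are the solutions of $\Theta_M(f)=\nu$.

Write the element $u\otimes v$ of $Ae_{t(a)}\otimes_\F M_{h(a)}$ as $u\,a^*\,v$, and consider the $A$-linear map
\begin{gather*}
d_M:\bigoplus_{i}Ae_i\otimes_\F M_i\to\bigoplus_aAe_{t(a)}\otimes_\F M_{h(a)},\\
u\otimes v\mapsto\sum_{h(a)=i}(ua)\,a^*\,v-\sum_{t(a)=i}u\,a^*\,(av)\qquad(u\in Ae_i,\ v\in M_i).
\end{gather*}
Up to sign, $d_M$ is obtained by applying $\Hom_A(-,M)$ to the standard projective resolution of $A^\vee$. Its kernel is therefore $\Hom_A(A^\vee,M)$ and its cokernel is $\tau^{-1}M$. Define $J(M)$ to be the quotient of
$$
M\oplus\bigoplus_aAe_{t(a)}\otimes_\F M_{h(a)}
$$
by the span of the elements $(\nu_iuv,\,-d_M(u\otimes v))$. This is a functor of $M$ that commutes with direct limits, and there is a natural map $M\to J(M)$.

\begin{lem}\label{lem:J}
\begin{enumerate}
\item The lifts of $M$ correspond to the $A$-linear retractions $J(M)\to M$. The solutions of $\Theta_M(f)=0$ correspond to the $A$-linear maps $\tau^{-1}M\to M$.
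\item If $M$ is torsion or torsion-free, then there is a natural exact sequence
\begin{equation}\label{Atiyah}
0\to M\to J(M)\to\tau^{-1}M\to0 .
\end{equation}
\item The functor $J$ preserves each short exact sequence all of whose terms are torsion or torsion-free.
\item If $M$ is regular or torsion, then so are $\tau^{-1}M$ and $J(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): An $A$-linear map from the target of $d_M$ to $M$ is the same as a family $f$. Its composite with $d_M$ sends $u\otimes v$ to $u\,\Theta_M(f)v$.

(ii): The module $A^\vee$ is preinjective, so $d_M$ is injective by Lemma \ref{lem:Ringel}(i).

(iii): The functor $\Hom_A(A^\vee,-)$ vanishes on the sequence, so $\tau^{-1}$ preserves its exactness. Now use (ii).

(iv): For regular $M$ use (\ref{Atiyah}) and Lemma \ref{lem:tubes}(i). For torsion $M$ pass to the direct limit, in which the transition maps remain injective by (iii).
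\end{proof}

The first part of the next lemma is a case of \cite[Theorem 3.3]{CB01}.

\begin{lem}\label{lem:trace}
\begin{enumerate}
\item A finite-dimensional indecomposable $A$-module $N$ has a lift if and only if $\nu\cdot\dv N=0$.
\item If an $A$-module has a lift, then so does each of its direct summands.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Under the trace pairings, $\Theta_N$ is the transpose of the map
\begin{equation}\label{transpose}
(u_i)_{i\in I}\mapsto(u_{h(a)}a-au_{t(a)})_a .
\end{equation}
The kernel of (\ref{transpose}) is $\End_A(N)$. So $N$ has a lift exactly when $\sum_i\nu_i\tr(u_i)=0$ for all $u\in\End_A(N)$. Each such $u$ is a scalar plus a nilpotent map, and (i) follows.

(ii): Compose each $a^*$ with the inclusion of the summand and the projection onto it.
\end{proof}

\begin{lem}\label{lem:adm}
Let $\nu$ be admissible and let $M$ be a $\Pi$-module.
\begin{enumerate}
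\item The image of an $A$-linear map from a regular module to $M$ is regular.
\item If $M$ is torsion, then so is every $\Pi$-submodule of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): By Lemma \ref{lem:trace} and admissibility, $M$ has no indecomposable preinjective direct summand. By Lemma \ref{lem:Ringel}(i) it has no nonzero preinjective submodule. The image has no preprojective summand either, by Lemma \ref{lem:tubes}(i).

(ii): Let $U$ be a $\Pi$-submodule and let $R$ be a regular submodule of $M$. By (i) the image of $R$ in the $\Pi$-module $M/U$ is regular. Hence the kernel $R\cap U$ is regular, and $U$ is the directed union of these kernels.
\end{proof}

\section{The change of parameters and the finite-dimensional modules}\label{s:refl}

Let $s_i$ be the simple reflection of $\Z^I$ at the vertex $i$. The Weyl group acts on weights by $(s_i\nu)\cdot\alpha=\nu\cdot s_i\alpha$, and this action preserves $\nu\cdot\delta$. If $\nu_i=0$ then $s_i\nu=\nu$.

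\begin{lem}[{\cite[Theorem 5.1]{CBH}}]\label{lem:refl}
If $\nu_i\ne0$, then the reflection functor at $i$ is an $\F$-linear equivalence between the categories of all $\Pi^\nu$-modules and all $\Pi^{s_i\nu}$-modules. It preserves finite-dimensionality and acts on dimension vectors by $s_i$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
By Lemma \ref{lem:refl} it is enough to find an admissible weight in the orbit of $\nu$. Let $(\,,)$ be the symmetric bilinear form of $Q$. For each $\beta\in\Z^I$ the Weyl group contains the translation $\alpha\mapsto\alpha+(\beta,\alpha)\delta$. The defect vanishes on $\delta$, and the form is positive definite on $\Z^I/\Z\delta$. So some positive multiple of $\df$ has the form $(\beta,-)$. Consequently, for arbitrarily large integers $N$, the orbit contains the weight $\nu'$ given by
$$
\nu'\cdot\alpha=\nu\cdot\alpha+N\df(\alpha).
$$
The dimension vector of an indecomposable preinjective module has the form $\alpha+n\delta$, where $n\geq0$ and $\alpha$ lies in a fixed finite set of roots of positive defect. The value of $\nu'$ on it is $\nu\cdot\alpha+n+N\df(\alpha)$. For large $N$ all these values are nonzero.
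\end{proof}

The following lemma comes from the argument in \cite[\S7]{CBH}.

\begin{lem}\label{lem:ideal}
There is an ideal $\mathfrak a$ of finite codimension in $\Pi$ that annihilates every finite-dimensional $\Pi$-module. The algebra $\Pi/\mathfrak a$ is Morita equivalent to $\Pi^0(\Delta)$, and the dimension vectors of its irreducible modules are the vertices of $\Delta$.
\end{lem}
\begin{proof}
Choose a well-ordered $\Q$-basis of $\F$ that begins with $1$, and order $\F$ lexicographically. Every element of $\F$ is then smaller than some integer. Since $\nu\cdot\delta=1$, only finitely many positive real roots $\alpha$ have $\nu\cdot\alpha<0$. If $\nu_i<0$, then replacing $\nu$ by $s_i\nu$ lowers their number by one. So finitely many reflection functors lead to a weight all of whose entries are nonnegative.

A Morita equivalence matches ideals and their quotient algebras. The reflections carry the base of the roots orthogonal to the new weight to a base for the old weight. That base consists of positive roots, because its members are dimension vectors. Hence it suffices to treat the case in which all $\nu_i\geq0$.

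Put $I_0=\{i\in I\mid\nu_i=0\}$, a proper subset of $I$. The roots orthogonal to $\nu$ are those supported on $I_0$, so the full subgraph on $I_0$ is $\Delta$. Taking traces in the defining relation gives $\nu\cdot\dv M=0$ for every finite-dimensional module $M$. Hence $M_i=0$ for $i\notin I_0$. Let $\mathfrak a$ be the ideal generated by the $e_i$ with $i\notin I_0$. Then $\Pi/\mathfrak a=\Pi^0(\Delta)$.
\end{proof}

\section{The irreducible modules $L(S)$}\label{s:LS}

In this section $\nu$ is admissible. Let $S\in\SS$ have period $r$. By Lemma \ref{lem:tubes}(iii) and $\nu\cdot\delta=1$,
\begin{equation}\label{zeros}
\hbox{the set $\{n\geq1\mid\nu\cdot\dv S[n]=0\}$ is finite and contains no multiple of $r$.}
\end{equation}

Suppose that a $\Pi$-module $M$ contains $S$ as an $A$-submodule. Put
$$
F_0=0,\qquad F_1=S,\qquad F_{n+1}=F_n+\sum_aAa^*F_n\quad(n\geq1).
$$
Thus $F_{n+1}$ is the image of $J(F_n)\to J(M)\to M$, and the union of the $F_n$ is the $\Pi$-submodule generated by $S$.

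\begin{lem}\label{lem:Fn}
Let $m=m(S)$. Then $F_n\cong S[n]$ for all integers $1\le n\le m$. If $m$ is finite, then $F_{m+1}=F_m$ or $F_{m+1}\cong S[m]\oplus\tau^{-m}S$.
\end{lem}
\begin{proof}
All $F_n$ are regular by Lemmas \ref{lem:J}(iv) and \ref{lem:adm}(i). By (\ref{Atiyah}) the surjection $J(F_n)\to F_{n+1}$ induces a surjection $\tau^{-1}F_n\to F_{n+1}/F_n$. It vanishes on the image of $\tau^{-1}F_{n-1}$. Hence $F_{n+1}/F_n$ is a regular quotient of $\tau^{-1}(F_n/F_{n-1})$.

Assume by induction that $F_n\cong S[n]$ and $F_n/F_{n-1}\cong\tau^{1-n}S$. Then $F_{n+1}/F_n$ is zero or $\tau^{-n}S$. By Lemma \ref{lem:tubes}(ii) one of the following holds:
$$
F_{n+1}=F_n,\qquad F_{n+1}\cong F_n\oplus\tau^{-n}S\ \hbox{ (a split extension)},\qquad F_{n+1}\cong S[n+1].
$$
In the first two cases the composite $J(F_n)\to F_{n+1}\to F_n$ is a retraction. Then $S[n]$ has a lift and $\nu\cdot\dv S[n]=0$. So for $n<m$ the third case holds.

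For $n=m$ the module $F_m$ has a lift by Lemma \ref{lem:trace}(i), so $J(F_m)\cong F_m\oplus\tau^{-1}F_m$. Hence $F_{m+1}$ is a sum of two regular submodules of regular length at most $m$. This excludes the third case, because the regular submodules of $S[m+1]$ form a chain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LS}]
Let $m=m(S)$. If $m$ is finite, then $S[m]$ has a lift by Lemma \ref{lem:trace}(i). If $m=\infty$, then (\ref{Atiyah}) splits for $M=S[\infty]$ by Lemmas \ref{lem:J}(iv) and \ref{lem:Ringel}(ii), so again there is a lift.

Let $L$ be any lift of $S[m]$ and let $U$ be a nonzero $\Pi$-submodule. By Lemma \ref{lem:adm}(ii) the module $U$ is torsion, so $U=S[n]$ with $1\le n\le m$. If $n$ is finite, then $\nu\cdot\dv S[n]=0$ by Lemma \ref{lem:trace}(i). In either case $n=m$, and so $L$ is irreducible.

Let $L'$ be a second lift. Apply Lemma \ref{lem:Fn} to the diagonal copy of $S$ in $L\oplus L'$. Every simple regular submodule of $L\oplus L'$ is isomorphic to $S$. If $m$ is finite, then $\tau^{-m}S\not\cong S$ by (\ref{zeros}), so $F_{m+1}=F_m$. Whether or not $m$ is finite, the $\Pi$-submodule generated by the diagonal copy is therefore a lift of $S[m]$. It is irreducible and has nonzero projections to $L$ and $L'$. Hence $L\cong L'$.
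\end{proof}

\begin{prop}\label{prop:torsion}
An irreducible $\Pi$-module that is not torsion-free is isomorphic to $L(S)$ for a unique $S\in\SS$.
\end{prop}
\begin{proof}
Let $L$ be such a module. By Lemma \ref{lem:adm}(i) it contains some $S\in\SS$ as an $A$-submodule, and $S$ generates $L$. By Lemma \ref{lem:Fn}, either $L\cong L(S)$, or else $m=m(S)$ is finite and $L$ contains $S'=\tau^{-m}S$. In the second case repeat the argument with $S'$. Since
$$
\dv S[m+n]=\dv S[m]+\dv S'[n],
$$
each occurrence of the second case produces a larger member of the set in (\ref{zeros}). So the process stops, and $L\cong L(S'')$ for some $S''\in\SS$. Finally, $S''$ is the only simple regular submodule of $L(S'')$, which gives the uniqueness.
\end{proof}

\section{The module $E(W)$ and its irreducible submodule}\label{s:LW}

In this section $\Theta_G$ denotes the $\K$-linear map $f\mapsto\sum_a(af_a-f_aa)$ on families of matrices over $\K$. We write $a'$ for the derivative of the matrix $a(x)$.

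\begin{proof}[Proof of Proposition \ref{prop:LW}(i)]Since $\partial\,a(x)=a(x)\partial+a'$, the operators $a^*=b_a\partial+c_a$ satisfy the defining relation for all $W$ exactly when
\begin{equation}\label{bc}
\Theta_G(b)=0,\qquad \Theta_G(c)=\nu+\sum_ab_aa' .
\end{equation}
The map $\Theta_G$ is the transpose of (\ref{transpose}), taken over $\K$. The kernel of (\ref{transpose}) consists of the scalars. Its source and target have equal dimension, because $\sum_i\delta_i^2=\sum_a\delta_{t(a)}\delta_{h(a)}$. Hence the image of $\Theta_G$ is the hyperplane of families with total trace zero. The kernel of $\Theta_G$ is a line, namely the annihilator of the image of (\ref{transpose}).

The family $(a')$ is not in that image. Otherwise $a'=u_{h(a)}a-au_{t(a)}$ for some $u$, and $\frac d{dx}-u$ would be an $A$-endomorphism of $G$ that is not $\K$-linear. So we may choose $b$ in the kernel of $\Theta_G$ with $\sum_a\tr(b_aa')=-1$. Since $\nu\cdot\delta=1$, the right-hand side of the second equation in (\ref{bc}) has total trace zero. Hence $c$ exists.
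\end{proof}

Fix any solution of (\ref{bc}). Taking traces shows that $b\ne0$. The underlying $A$-module of $E(W)$ is $G\otimes_\K W$.

\begin{lem}\label{lem:lifts}
\begin{enumerate}
\item Let $W$ be a $\K$-vector space. Every lift of $G\otimes_\K W$ equals $E(W)$ for some $\D$-module structure on $W$.
\item $\Hom_\Pi(E(W),E(W'))=\Hom_\D(W,W')$ for all $\D$-modules $W,W'$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:J}(i) the family $b$ defines a nonzero $\K$-linear $A$-module map $\tau^{-1}G\to G$. We claim that it is bijective. Over an algebraic closure of $\K$, the module $G$ has dimension vector $\delta$ and only scalar endomorphisms, so it is indecomposable and regular. The simple regular modules of period greater than $1$ are defined over $\F$. None of them maps nontrivially to $G$, since $G$ is torsion-free. So after this extension of scalars $G$ is simple regular of period $1$, and the claim follows.

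(i): Put $M=G\otimes_\K W$. Then $\tau^{-1}M=\tau^{-1}G\otimes_\K W$. By the claim and Lemmas \ref{lem:Ringel}(iv) and \ref{lem:J}(i), the solutions of $\Theta_M(f)=0$ are the families $f_a=b_a\otimes\varphi$ with $\varphi\in\End_\K(W)$. Choose a $\K$-basis of $W$ and let $\partial_0$ differentiate coordinates. This gives one lift of $M$. Any other lift differs from it by a family $b_a\otimes\varphi$, so it arises from $\partial=\partial_0+\varphi$.

(ii): By Lemma \ref{lem:Ringel}(iv), an $A$-linear map has the form $1\otimes\varphi$ with $\varphi\in\Hom_\K(W,W')$. It commutes with all $a^*$ exactly when $b_a\otimes(\varphi\partial-\partial\varphi)=0$ for all $a$. Since $b\ne0$, this says that $\varphi$ is $\D$-linear.
\end{proof}

A {\it hull} of a $\Pi$-module $M$ is a $\Pi$-linear embedding $M\subseteq E(W)$ with torsion cokernel.

\begin{lem}\label{lem:hull}
\begin{enumerate}
\item Every torsion-free $\Pi$-module $M$ has a hull $M\subseteq E(W)$.
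\item For any hull $M\subseteq E(W)$, every $\Pi$-linear map $M\to E(W')$ extends uniquely to a $\Pi$-linear map $E(W)\to E(W')$. In particular $M$ determines $W$ up to isomorphism.
\item If $\nu$ is admissible, then every nonzero $\Pi$-submodule of a hull of $M$ meets $M$ nontrivially.
\end{enumerate}
\end{lem}
\begin{proof}
(i): By Lemma \ref{lem:Ringel}(v) there is an exact sequence of $A$-modules $0\to M\to E\to T\to0$ with $E=G\otimes_\K W$ and $T$ torsion. By Lemma \ref{lem:J} the sequence
$$
0\to J(M)\to J(E)\to J(T)\to0
$$
is exact and $J(T)$ is torsion. By Lemma \ref{lem:Ringel}(iii) the map $J(M)\to M\subseteq E$ extends to a map $\rho:J(E)\to E$. The restriction of $\rho$ to $E$ agrees with the identity on $M$. It is therefore the identity, because $\Hom_A(T,E)=0$. So $\rho$ is a lift of $E$ for which $M$ is a $\Pi$-submodule. Now apply Lemma \ref{lem:lifts}(i).

(ii): Put $E=E(W)$, $E'=E(W')$ and $T=E/M$. Let $\rho$ and $\rho'$ be the retractions for $E$ and $E'$. By Lemma \ref{lem:Ringel}(iii) the given map extends uniquely to an $A$-linear map $g:E\to E'$. The maps $g\rho$ and $\rho'J(g)$ agree on $J(M)$. Since $\Hom_A(J(T),E')=0$ they are equal, which says that $g$ is $\Pi$-linear. The last assertion follows from Lemma \ref{lem:lifts}(ii).

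(iii): A submodule that meets $M$ trivially embeds in the torsion $\Pi$-module $E(W)/M$. By Lemma \ref{lem:adm}(ii) it is torsion. It is also torsion-free, so it is zero.
\end{proof}

The counting in the next proof is Bernstein's argument for holonomic modules.

\begin{lem}\label{lem:socle}
If $W$ is a nonzero $\D$-module of finite dimension over $\K$, then $E(W)$ has an irreducible $\Pi$-submodule.
\end{lem}
\begin{proof}
Suppose not. Then there is an infinite strictly descending chain
$$
U_1\supsetneq U_2\supsetneq\cdots
$$
of nonzero cyclic submodules $U_k=\Pi u_k$. Fix a $\K$-basis of $W$ and put $h=\dim_\K E(W)$. Consider the coordinates of $u_1$ and the entries of $a(x)$, $b_a$, $c_a$ and of the matrix of $\partial$ on the basis of $W$. Choose a nonzero $f\in\F[x]$ and an integer $N\geq\max(1,\deg f)$ such that each of these has the form $g/f$ with $\deg g\le N$.

Let $E_n$ be the space of vectors whose coordinates have the form $g/f^n$ with $\deg g\le Nn$. Then
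$$
E_n\subseteq E_{n+1},\qquad aE_n\subseteq E_{n+1},\qquad a^*E_n\subseteq E_{n+2},\qquad \dim_\F E_n=h(Nn+1).
$$
The union of the $E_n$ contains $U_1$.

Let $\Pi_{(n)}$ be the span of the paths of length at most $n$. If $U_k/U_{k+1}$ is infinite-dimensional, then the images of $\Pi_{(n)}u_k$ in it increase strictly with $n$. So the $n$th image has dimension at least $n+1$. Suppose that this happens for $r$ values of $k$, and choose $n_0$ such that $E_{n_0}$ contains the corresponding $u_k$. Then
$$
r(n+1)\le\dim_\F E_{2n+n_0}\qquad\hbox{for all $n\geq0$},
$$
so $r\le2Nh$.

Hence there is an index $j$ such that $U_j/U_k$ is finite-dimensional for all $k\geq j$. By Lemma \ref{lem:ideal} all these $U_k$ contain $\mathfrak aU_j$. But $U_j/\mathfrak aU_j$ is a cyclic module over the finite-dimensional algebra $\Pi/\mathfrak a$. The chain therefore terminates, a contradiction.
\end{proof}

\begin{lem}\label{lem:anyU}
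Let $\nu$ be admissible and let $W$ be an irreducible $\D$-module. Then $E(W)$ is a hull of each of its nonzero $\Pi$-submodules.
\end{lem}
\begin{proof}
Let $U$ be such a submodule. It is torsion-free, so it has a hull $U\subseteq E(W_1)$. By Lemmas \ref{lem:hull}(ii) and \ref{lem:lifts}(ii), the inclusion $U\subseteq E(W)$ extends to a map $1\otimes\varphi$ with $\varphi\in\Hom_\D(W_1,W)$. Since $\varphi\neq0$, it is onto. The kernel of $1\otimes\varphi$ meets $U$ trivially, so it is zero by Lemma \ref{lem:hull}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LW}(ii)]
An irreducible submodule $L(W)$ exists by Lemma \ref{lem:socle}. By Lemmas \ref{lem:anyU} and \ref{lem:hull}(iii), every nonzero submodule of $E(W)$ meets $L(W)$ nontrivially and hence contains it.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:corner}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
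The map is well defined by Propositions \ref{prop:LS} and \ref{prop:LW}. By Proposition \ref{prop:torsion} it takes $\SS$ bijectively onto the classes of irreducible modules that are not torsion-free. The modules $L(W)$ are torsion-free. By Lemmas \ref{lem:anyU} and \ref{lem:hull}(ii), the module $L(W)$ determines $W$.

It remains to show that every torsion-free irreducible module $L$ occurs. Take a hull $L\subseteq E(W)$, and let $W'$ be a nonzero $\D$-submodule of $W$. By Lemma \ref{lem:hull}(iii) the submodule $E(W')$ meets $L$ nontrivially, so it contains $L$. Hence $E(W/W')$ is a quotient of the torsion module $E(W)/L$. By Lemma \ref{lem:Ringel}(iii) it is zero, so $W'=W$. Thus $W$ is irreducible and $L=L(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
By Theorem \ref{thm:main} the modules $\Phi(L)$ represent $\Irr\Pi$ without repetition. For an idempotent $e$ of any algebra $\Pi$, the map $M\mapsto eM$ is a bijection from the classes of irreducible modules with $eM\neq0$ onto $\Irr e\Pi e$ \cite[\S6.2]{Green}. The modules with $eM=0$ are modules over $\Pi/\Pi e\Pi$. This is a deformed preprojective algebra of a disjoint union of Dynkin quivers. For the filtration by path length its associated graded algebra is a quotient of the undeformed one, so it is finite-dimensional. The last assertion follows.
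\end{proof}

\section{Proofs of Theorems \ref{thm:BI} and \ref{thm:fin}}\label{s:BI}

Now $Q$ is the quiver with arrows $a_k:0\to k$. The change of generators in the next proof is that of \cite{GVZ}. The description of the corner algebra at the central vertex is also known; see \cite{EOR}.

\begin{proof}[Proof of Proposition \ref{prop:BI}]
In the free algebra on $X,Y,Z$ define $\kappa,\lambda,\mu$ as in the introduction, and put $\Omega=X^2+Y^2+Z^2+\frac14$. Expanding the squares gives
\begin{equation}\label{squares}
\begin{aligned}
T_1^2&=\Omega+\kappa+\lambda+\mu,&\qquad T_2^2&=\Omega-\kappa+\lambda-\mu,\\
T_3^2&=\Omega-\kappa-\lambda+\mu,&\qquad T_4^2&=\Omega+\kappa-\lambda-\mu .
\end{aligned}
\end{equation}

(i): In $\BI$ we have
$$
[\Omega,X]=[Y,\{X,Y\}]+[Z,\{Z,X\}]=[Y,Z]+[Z,Y]=0 .
$$
By symmetry $\Omega$ is central, and so are the $T_k^2$. Filter $\BI$ by giving $X,Y,Z,\kappa,\lambda,\mu$ degree $1$. The associated graded algebra is a finite module over the central subalgebra generated by the symbols of $X^2,Y^2,Z^2,\kappa,\lambda,\mu$. Hence the generic freeness argument of Quillen's lemma \cite{Quillen} applies, and central elements act as scalars on each irreducible module.

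(ii): The system (\ref{squares}) can be solved for $\Omega,\kappa,\lambda,\mu$. So $\BI_\nu$ has the presentation
$$
T_k^2=4\nu_k^2\quad(1\le k\le4),\qquad T_1+T_2+T_3+T_4=-2 .
$$
With $T_k=4u_k-2\nu_k$ these relations become $u_k^2=\nu_ku_k$ and $\sum_ku_k=-\nu_0$. The relations of $\Pi$ are $a_ka_k^*=\nu_ke_k$ and $\sum_ka_k^*a_k=-\nu_0e_0$. The paths from $0$ to $0$ are the words in the elements $a_k^*a_k$. The relation at $k$ can occur inside such a path only between $a_k^*$ and $a_k$. Hence $e_0\Pi e_0$ has the same presentation, with $u_k=a_k^*a_k$.

(iii): For $\alpha=(n;n_1,\dots,n_4)$ put $y_k=n_k-\frac n2$. Then $\alpha$ is a real root exactly when $\sum_ky_k^2=1$. Moreover
$$
\df(\alpha)=-\sum_ky_k,\qquad \nu\cdot\alpha=\frac n2+\sum_k\nu_ky_k .
$$
The indecomposable preinjective modules correspond to the positive real roots of positive defect, which are of two kinds. Either $n\geq2$ is even, one $y_k$ is $-1$ and the others are $0$. Or $n\geq1$ is odd, all $y_k$ are $\pm\frac12$, and at most one of them is positive. Evaluating $\nu\cdot\alpha$ on these roots gives (iii).
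\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BI}]
The rows $a_k$ in (\ref{explicit}) define an $A$-module with $\K^2$ at the vertex $0$. An $\F$-linear endomorphism of $\K^2$ that preserves the kernels of $a_1,a_2,a_3$ has the form $\varphi\oplus\varphi$. If it also preserves the kernel of $a_4$, then $\varphi$ commutes with $x$ and so is $\K$-linear. This module therefore has endomorphism ring $\K$, and it is the generic module. Clearly $a_ka_k^*=\nu_k$. The four entries of $\sum_ka_k^*a_k$ are
\begin{align*}
\nu_1+\nu_3+\nu_4-p_3-xp_4&=-\nu_0,& p_2+\nu_3-p_3+(\nu_4-xp_4)x&=0,\\
p_1+p_3+p_4&=0,& \nu_2+p_3+p_4x&=-\nu_0 .
\end{align*}
So (\ref{explicit}) is a valid choice in Proposition \ref{prop:LW}.

We apply Theorem \ref{thm:corner} with $e=e_0$. An irreducible $\Pi$-module killed by $e_0$ is the one-dimensional module at a vertex $k\neq0$, and this module exists exactly when $\nu_k=0$. This proves the assertion for arbitrary $\nu$. Now let $\nu$ be admissible, and take $\Phi$ to be the identity.

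The set $\SS$ consists of the six modules $S_{ij}$, which have period $2$, and the modules $S_z$ for $z\in\F\setminus\{0,1\}$, which have period $1$ and are obtained by putting $x=z$ in the rows $a_k$ \cite{DR}. We have $\dim e_0S_{ij}[n]=n$, and
$$
\nu\cdot\dv S_{ij}[n]=\begin{cases}\frac12(n+\nu_i+\nu_j-\nu_k-\nu_l)&\hbox{if $n$ is odd},\\ \frac n2&\hbox{if $n$ is even}.\end{cases}
$$
This gives (i).

Next, $m(S_z)=\infty$. Consider the $\Pi$-module defined by (\ref{explicit}) with coefficients in $W_z$. The vectors killed by $(x-z)^n$ form an $A$-submodule $P_n$ of dimension vector $n\delta$. We have $P_1\cong S_z$ and $a^*P_n\subseteq P_{n+1}$. So $P_n$ contains the module $F_n\cong S_z[n]$ of Lemma \ref{lem:Fn}, and the two are equal by dimension. Hence this $\Pi$-module is $L(S_z)$, which gives (ii).

Finally let $W\in\Irr\D$. By (\ref{explicit}), the module $E(W)$ contains the one-dimensional module at $k$ exactly when $\nu_k=0$ and $p_kw=0$ for some nonzero $w\in W$. The second condition says that $W\cong\D/\D p_k$. For all remaining $W$ the module $e_0L(W)$ is irreducible. If $V$ is a nonzero $\BI_\nu$-submodule of $e_0E(W)=W\oplus W$, then $\Pi V$ contains $L(W)$. Hence $V=e_0\Pi V$ contains $e_0L(W)$. This gives (iii).
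\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
As a right $e_0\Pi e_0$-module, $\Pi e_0$ is generated by $e_0,a_1,\dots,a_4$. So if $V$ is a finite-dimensional $\BI_\nu$-module, then $M=\Pi e_0\otimes_{e_0\Pi e_0}V$ is finite-dimensional and $e_0M=V$. By Lemma \ref{lem:ideal}, the finite-dimensional $\BI_\nu$-modules are therefore those of the algebra $e_0(\Pi/\mathfrak a)e_0$.

The basic algebra of $\Pi/\mathfrak a$ is $\Pi^0(\Delta)$. Hence $e_0(\Pi/\mathfrak a)e_0$ is Morita equivalent to the corner of $\Pi^0(\Delta)$ at the irreducible modules not killed by $e_0$. This corner is $\bar e\,\Pi^0(\Delta)\,\bar e$. Induction embeds its module category fully faithfully in that of $\Pi^0(\Delta)$.

By the proof of Lemma \ref{lem:ideal}, $\Delta$ is a proper full subgraph of $\widetilde D_4$. So it consists of at most four isolated vertices, or it is $A_2$, $A_3$ or $D_4$. The preprojective algebras of types $A_1$, $A_2$ and $A_3$ have $1$, $4$ and $12$ indecomposable modules, and that of type $D_4$ is tame; see \cite{GLS}. The theorem follows.
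\end{proof}

\end{document}
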